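\documentclass[11pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,mathtools,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{claimproof}{\par\noindent\textit{Proof of the claim:} }{\hfill$\blacksquare$\medskip}
\newcommand{\veps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\title{On Tur\'anability and tileability in balanced tournaments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Araujo and Xiang conjectured that an oriented graph $H$ lies in every large regular tournament if and only if it lies in both an iterated blow-up of the cyclic triangle and a carousel tournament. We prove this characterization for vertex-transitive tournaments, and more generally for tournaments whose vertices all have nearly the same local statistics. In these hosts the same condition characterizes almost perfect $H$-tilings. In regular hosts, by contrast, we find Tur\'anable graphs whose tilings cover an exponentially small proportion of the vertices. We also answer two questions of Araujo and Xiang on powers of cycles.
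\end{abstract}

\maketitle

\section{Introduction}

An \emph{$H$-tiling} of a graph $G$ is a family of vertex-disjoint copies of $H$ in $G$, and it is \emph{perfect} if it uses every vertex. A large enough minimum degree forces a perfect $H$-tiling in an undirected graph whose order is divisible by $|H|$. In oriented graphs, even the largest possible degrees may fail to force a single copy of $H$.

Write $\delta^0(G)$ for the least in- or out-degree of an oriented graph $G$. If $G$ has $n$ vertices then $\delta^0(G)\le\lfloor (n-1)/2\rfloor$, and we call $G$ \emph{semi-regular} when equality holds. For odd $n$ these are the regular tournaments.

\begin{definition}[Tur\'anable, tileable]\rm
An oriented graph $H$ is \emph{Tur\'anable} if all sufficiently large semi-regular oriented graphs contain it. It is \emph{tileable} if all sufficiently large semi-regular oriented graphs of order divisible by $|H|$ have a perfect $H$-tiling.
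\end{definition}

Araujo and Xiang~\cite{AX} proposed to characterize both classes, following the model of edge-ordered graphs~\cite{APTX,GMNPTV}. Three families of tournaments play a role. Let $D_s$ be obtained from the cyclic triangle $C_3$ by replacing each vertex with a transitive tournament of order $s$. Let $F_0$ be a single vertex, and obtain $F_{r+1}$ from $C_3$ by replacing each vertex with a copy of $F_r$. Finally, let $C_k^\ell$ be the $\ell$-th power of the directed $k$-cycle. The tournament $C_{2k+1}^k$ is called a \emph{carousel}.

Bollob\'as and H\"aggkvist~\cite{BH} showed that a tournament is Tur\'anable exactly when it lies in some $D_s$. DeBiasio, Han, Lo, Molla, Piga and Treglown~\cite{DHLMPT} conjectured the same for all oriented graphs. A counterexample $S$ on five vertices was found in~\cite{AX}, and infinitely many were found by Chen, Lu, Wang and Zhang~\cite{CLWZ}. The following replacement was put forward in~\cite{AX}.

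\begin{conjecture}[Conjecture 1.8 in~\cite{AX}]\label{conj}
The Tur\'anable oriented graphs are exactly those contained both in some $F_r$ and in some $C_{2k+1}^k$.
\end{conjecture}

The condition is necessary because both families are regular. They are in fact vertex-transitive. Regularity says that all vertices look alike when we count edges, and our main result identifies what the conjectured condition characterizes when they also look alike for larger configurations.

Let $F$ be an oriented graph and $T$ a tournament. We write $p(F,T)$ for the probability that a uniformly random map $V(F)\to V(T)$ is a homomorphism. If $F$ has a root, then $p_v(F,T)$ is the same probability conditioned on the root being mapped to $v$.

\begin{definition}[Balanced]\rm
A tournament $T$ is \emph{$(t,\veps)$-balanced} if $|p_v(F,T)-p_w(F,T)|\le\veps$ for all $v,w\in V(T)$ and all rooted oriented graphs $F$ on at most $t+1$ vertices.
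\end{definition}

Thus $(1,0)$-balanced means regular, and vertex-transitive tournaments are $(t,0)$-balanced for every $t$. We show that $F_r$ and the carousel form a complete list of unavoidable subtournaments for balanced hosts.

\begin{theorem}\label{thm:ramsey}
For all $r,k\ge1$ there are $t,n_0\in\mathbb N$ and $\veps,\delta>0$ such that every $(t,\veps)$-balanced tournament $T$ on at least $n_0$ vertices satisfies $p(F_r,T)\ge\delta$ or $p(C_{2k+1}^k,T)\ge\delta$.
\end{theorem}

In particular, if a tournament contains neither $F_r$ nor $C_{2k+1}^k$, then all orbits of its automorphism group have size bounded in terms of $r$ and $k$. Theorem~\ref{thm:ramsey} solves the containment problem and the almost perfect tiling problem in balanced hosts, for every oriented graph.

\begin{theorem}\label{thm:char}
For an oriented graph $H$, the following are equivalent.
\begin{enumerate}
\item[(i)] There are $r$ and $k$ with $H\subset F_r$ and $H\subset C_{2k+1}^k$.
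\item[(ii)] Every sufficiently large vertex-transitive tournament contains $H$.
\item[(iii)] For some $t$ and $\veps>0$, every sufficiently large $(t,\veps)$-balanced tournament contains $H$.
\item[(iv)] For every $\xi>0$ there are $t$ and $\veps>0$ such that every sufficiently large $(t,\veps)$-balanced tournament $T$ has an $H$-tiling covering at least $(1-\xi)|T|$ vertices.
\end{enumerate}
\end{theorem}

The order $t$ depends on $H$, so this does not settle Conjecture~\ref{conj} for arbitrary regular hosts. For tilings, however, we can show that regularity alone is not enough.

It was asked in~\cite{DHLMPT} whether Tur\'anable graphs are always tileable. Araujo and Xiang showed that $D_s$ is not tileable for $s\ge2$, because of a divisibility barrier. Extending work of Keevash and Sudakov~\cite{KS} and of Li and Molla~\cite{LM}, Chen et al.~\cite{CLWZ} then determined all tileable tournaments. Their results imply that every subgraph of $D_s$ tiles all but a bounded number of vertices of any large semi-regular oriented graph. One might therefore expect divisibility to be the only difference between the two notions. Our second result shows that it is not.

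Let $\kappa^0(H)$ be the infimum of all $c$ such that every large oriented graph $G$ with $\delta^0(G)\ge c|G|$ contains $H$.

\begin{theorem}\label{thm:gap}
For every $m\ge1$ there is a planar oriented graph $S_m$, with $2m+1$ vertices and maximum degree at most $5$, that has the following properties.
\begin{enumerate}
\item[(a)] $\kappa^0(S_m)\le\frac12-\frac1{10}4^{-m}$. In particular, $S_m$ is Tur\'anable.
\item[(b)] For every $n$, some semi-regular tournament on $n$ vertices has a set of at most $\frac{n}{3^{m-1}+1}+3^m$ vertices that meets every copy of $S_m$.
\end{enumerate}
\end{theorem}

In these tournaments an $S_m$-tiling covers at most a $\frac{2m+1}{3^{m-1}+1}+o(1)$ proportion of the vertices. For the seven-vertex graph $S_3$ this is already $7/10+o(1)$. It also follows that a tileable graph containing $S_m$ has more than $3^{m-1}$ vertices.

Lastly, we turn to powers of cycles. It was shown in~\cite{AX} that $\kappa^0(C_6^2)\ge 3/7$. Questions 6.2 and 6.3 there ask whether this bound, and a general bound on $\kappa^0(C_{3t}^t)$ from~\cite{DHLMPT}, are strict. Both answers are positive.

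\begin{prop}\label{prop:kappa}
We have $\kappa^0(C_6^2)\ge 5/11$, and $\kappa^0(C_{3t}^t)>\lfloor\frac{3t-2}{2}\rfloor\cdot\frac1{3t-1}$ for every $t\ge2$.
\end{prop}

Sections~\ref{sec:gap} and~\ref{sec:kappa} contain the short proofs of Theorem~\ref{thm:gap} and Proposition~\ref{prop:kappa}. The main work is in Section~\ref{sec:main}, where we prove Theorems~\ref{thm:ramsey} and~\ref{thm:char}. Section~\ref{sec:end} lists some open problems.

\subsection*{Notation}
Both $uv$ and $u\to v$ denote an edge directed from $u$ to $v$. The out- and in-neighborhoods of $v$ are $N^+(v)$ and $N^-(v)$, and their sizes are $d^+(v)$ and $d^-(v)$. Subgraphs need not be induced. We use throughout that a tournament on $2^{k-1}$ vertices has a transitive subtournament on $k$ vertices.

\section{Tur\'anable oriented graphs with no large tiling}\label{sec:gap}

In this section we prove Theorem~\ref{thm:gap}. Let $L_i\coloneqq\{x_i,y_i\}$ for $1\le i\le m$, and $L_{m+1}\coloneqq\{x_{m+1}\}$. The graph $S_m$ has vertex set $L_1\cup\dots\cup L_{m+1}$ and edges
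\[
x_iy_i,\qquad y_iv,\qquad vx_i\qquad\quad(1\le i\le m,\ v\in L_{i+1}).
\]
Each vertex of $L_{i+1}$ thus forms a cyclic triangle with the edge $x_iy_i$. We have $S_1=C_3$, and $S_2$ is the graph $S$ of~\cite{AX}. The underlying graph of $S_m$ is a chain of copies of $K_4$ and one triangle, glued along disjoint edges. It is therefore planar with maximum degree at most $5$.

\begin{claim}\label{cl:turan}
Let $\veps=4^{-m}/10$ and let $n$ be large. Every $n$-vertex oriented graph $G$ with $\delta^0(G)\ge(1/2-\veps)n$ contains $S_m$.
\end{claim}

\begin{claimproof}
Every vertex has out-degree at most $(1/2+\veps)n$ and at most $2\veps n$ non-neighbors, counting itself. For an edge $xy$, put $C(xy)\coloneqq N^+(y)\cap N^-(x)$ and $M(xy)\coloneqq N^+(x)\cap N^-(y)$. An out-neighbor of $y$ lies in $C(xy)$, lies in $N^+(x)\setminus M(xy)$, or is a non-neighbor of $x$. Hence $|C(xy)|\ge|M(xy)|-4\veps n$.

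Let $A\subseteq V(G)$ with $|A|\ge 10\veps n$. Some $x\in A$ has at least $|A|/2-\veps n$ out-neighbors in $A$. One of them, say $y$, has at least $|A|/4-\frac32\veps n$ in-neighbors among them. So $A$ spans an edge $xy$ with $|C(xy)|\ge|A|/4-\frac{11}2\veps n$.

Start with $A_1=V(G)$. Given $A_i$, choose such an edge $x_iy_i$ in $A_i$, and let $A_{i+1}$ be $C(x_iy_i)$ without the vertices chosen so far. Then $|A_{i+1}|\ge|A_i|/4-6\veps n$, so $|A_{i+1}|\ge(4^{-i}-8\veps)n$. The process therefore runs for $m$ steps, and any $x_{m+1}\in A_{m+1}$ completes a copy of $S_m$.
\end{claimproof}

Let $F_r(q)$ be obtained from $F_r$ by replacing each vertex with a transitive tournament of order $q$.

\begin{claim}\label{cl:depth}
The tournament $F_{m-1}(q)$ does not contain $S_m$.
\end{claim}

\begin{claimproof}
We use induction on $m$. The case $m=1$ holds as $F_0(q)$ is acyclic. For $m\ge2$, the tournament $F_{m-1}(q)$ consists of three parts isomorphic to $F_{m-2}(q)$, and each cyclic triangle lies in one part or meets all three. So, for any edge, the vertices that complete it to a cyclic triangle all lie in one part. If the edge lies inside a part, they lie in that same part. In a copy of $S_m$, the set $L_2$ therefore lies in one part, and then so do $L_3,\dots,L_{m+1}$. This gives $S_{m-1}\subset F_{m-2}(q)$, a contradiction.
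\end{claimproof}

The tournament $F_{m-1}(q)$ is nearly regular, and a few new vertices make it regular. Extensions of this kind were studied by Beineke and Pippert~\cite{BP}. We include a proof of the version we need.

\begin{lemma}\label{lem:extend}
Let $T$ be a tournament on $N$ vertices with $|d^+(v)-d^-(v)|\le z$ for all $v$, where $N+z$ is odd. Then $T$ is contained in a regular tournament on $N+z$ vertices.
\end{lemma}

\begin{proof}
The numbers $a_v\coloneqq(z-d^+(v)+d^-(v))/2$ are integers in $[0,z]$ with sum $Nz/2$. Arrange $z$ new vertices in a circle. Each $v\in V(T)$ in turn sends edges to the next $a_v$ new vertices and receives edges from the others. Every old vertex now has equal in- and out-degree, and every new vertex has $\lfloor N/2\rfloor$ or $\lceil N/2\rceil$ in-neighbors in $T$.

If $N$ is even, place a regular tournament on the new vertices. If $N$ is odd, each of the two values occurs $z/2$ times. In that case, place a semi-regular tournament on the new vertices so that those with $\lceil N/2\rceil$ in-neighbors in $T$ receive the larger out-degree.
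\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
Part (a) is Claim~\ref{cl:turan}. For (b), suppose first that $n$ is odd. Let $q\coloneqq\lfloor n/(3^{m-1}+1)\rfloor$ and $z\coloneqq n-3^{m-1}q$, so that $q\le z\le q+3^{m-1}$. In- and out-degrees in $F_{m-1}(q)$ differ by at most $q$, so Lemma~\ref{lem:extend} extends it to a regular tournament on $n$ vertices. By Claim~\ref{cl:depth}, the $z$ new vertices meet every copy of $S_m$. If $n$ is even, delete one vertex from the tournament constructed for $n+1$.
\end{proof}

\section{Minimum semi-degree thresholds for $C_{3t}^t$}\label{sec:kappa}

Suppose that $H$ has no homomorphism to some regular tournament on $N$ vertices. Blowing that tournament up by independent sets gives
\begin{equation}\label{eq:blow}
\kappa^0(H)\ge\frac12-\frac1{2N}.
\end{equation}
The bound $3/7$ in~\cite{AX} comes from the Paley tournament on $7$ vertices. We use the one on $\Z_{11}$, in which $i\to j$ when $j-i$ lies in the set $Q=\{1,3,4,5,9\}$ of nonzero squares.

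\begin{claim}\label{cl:paley}
There is no homomorphism from $C_6^2$ to the Paley tournament on $\Z_{11}$.
\end{claim}

\begin{claimproof}
A homomorphism gives $d_1,\dots,d_6\in Q$ with sum $0$ and with $d_i+d_{i+1}\in Q$ for all $i$ modulo $6$. The ratio $\lambda=d_{i+1}/d_i$ satisfies $\lambda,1+\lambda\in Q$, so it is $3$ or $4=3^{-1}$. Since $3$ has order $5$, each ratio occurs three times. Hence $d_i=c\cdot3^{e_i}$, where $c\ne0$ and $(e_i)$ is a closed walk of length six on $\Z$ with steps $\pm1$ and minimum $0$. The multiset of the $e_i$ is one of
\[
\{0,0,0,1,1,1\},\quad\{0,0,1,1,1,2\},\quad\{0,1,1,1,2,2\},\quad\{0,1,1,2,2,3\}.
\]
The corresponding sums $\sum_i3^{e_i}$ are $12$, $20$, $28$ and $52$, and none is divisible by $11$.
\end{claimproof}

\begin{proof}[Proof of Proposition~\ref{prop:kappa}]
Claim~\ref{cl:paley} and~\eqref{eq:blow} give $\kappa^0(C_6^2)\ge5/11$, which also covers $t=2$. For $t\ge3$, note that $C_{3t}^t$ contains a transitive tournament of order $t+1$. There are regular tournaments on $7$, $13$ and $27$ vertices whose largest transitive subtournaments have order $3$, $4$ and $5$, respectively (see~\cite[Section 3.2]{DHLMPT}). The first gives $\kappa^0(C_9^3)\ge3/7>3/8$.

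For $t\ge4$, by~\eqref{eq:blow} it suffices to find a regular tournament on at least $3t$ vertices with no transitive subtournament of order $t+1$. The second tournament works for $t=4$. Substituting the third for every vertex of $F_j$ gives one that works for $5\cdot2^j\le t\le9\cdot3^j$, and these intervals cover all $t\ge5$.
\end{proof}

\section{Unavoidable subtournaments of balanced tournaments}\label{sec:main}

We prove Theorem~\ref{thm:ramsey} by passing to a limit. We first show that a limit of balanced tournaments with no large carousel is a Cayley tournament on a compact group. We then show that such a Cayley tournament either contains every $F_r$ or is linearly ordered near the identity. In the second case, some one-parameter subgroup moves forward in this order. By compactness it eventually returns from behind, and we find a carousel at a point where the direction of the edges changes.

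Section~\ref{subsec:not} collects notation and tools. In Section~\ref{subsec:proof} we deduce both theorems from two lemmas, which are proved in Sections~\ref{subsec:group} and~\ref{subsec:dich}.

\subsection{Notation and tools}\label{subsec:not}

We label the vertices of $C_{2k+1}^k$ in cyclic order as $x_0,\dots,x_k,y_1,\dots,y_k$. The carousel is then described by
\begin{equation}\label{eq:car}
x_i\to x_{i'}\ \ (i<i'),\qquad y_j\to y_{j'}\ \ (j<j'),\qquad x_i\to y_j\iff j\le i.
\end{equation}

A \emph{tournamenton} on a standard probability space $\Omega$ is a measurable function $W\colon\Omega^2\to[0,1]$ with $W(x,y)+W(y,x)=1$ almost everywhere (a.e.). For an oriented graph $F$, let $p(F,W)$ be the integral of $\prod_{ij\in E(F)}W(z_i,z_j)$. If $F$ is rooted, let $p_x(F,W)$ be the same integral with the root variable fixed at $x$. We call $W$ \emph{balanced} if $p_x(F,W)$ is a.e.\ constant for every rooted $F$.

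Every sequence of tournaments with orders tending to infinity has a subsequence along which $p(F,\cdot)$ converges to $p(F,W)$ for all $F$, for some tournamenton $W$~\cite{DJ,Th}. The \emph{$W$-random tournament} has independent random points $z_1,z_2,\dots$ of $\Omega$ as vertices, and $z_i\to z_j$ with probability $W(z_i,z_j)$, independently for distinct pairs.

Let $\Gamma$ be a compact metrizable group with Haar probability measure $\mu$. Let $f\colon\Gamma\to\{0,1\}$ be a Borel function with $f(g)+f(g^{-1})=1$ a.e. We call $W_f(x,y)\coloneqq f(x^{-1}y)$ a \emph{Cayley tournamenton}, and write $x\to y$ when $f(x^{-1}y)=1$. This relation is invariant under left multiplication. Since translation is continuous in $L^1$,
\begin{equation}\label{eq:cont}
\int|f(u^{-1}gw)-f(g)|\,d\mu(g)\longrightarrow0\qquad\text{as }u,w\text{ tend to }1.
\end{equation}

A family $\mathcal F$ of sets \emph{shatters} $S$ if every subset of $S$ has the form $A\cap S$ with $A\in\mathcal F$. We use the following three known results.

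\begin{theorem}[Haussler~\cite{Ha}]\label{thm:pack}
Let $\mathcal F$ be a family of subsets of a finite set $U$ that shatters no set of size $D$. If any two members of $\mathcal F$ differ in at least $\veps|U|$ elements, then $|\mathcal F|$ is bounded by a function of $D$ and $\veps$.
\end{theorem}

\begin{theorem}[Kahn~\cite{Ka}]\label{thm:kahn}
For all $h\ge2$ and $\xi>0$ there is $\eta>0$ with the following property. Suppose the edges of an $h$-uniform hypergraph on $n$ vertices have nonnegative weights. Suppose that the edges at each vertex have total weight in $[1-\eta,1]$, and those containing any given pair have total weight at most $\eta$. Then some matching covers at least $(1-\xi)n$ vertices.
\end{theorem}

\begin{theorem}[see~\cite{HM,MZ}]\label{thm:lie}
Every neighborhood of the identity in a compact group $\Gamma$ contains a closed normal subgroup $N$ such that $\Gamma/N$ is a Lie group. Every continuous homomorphism $\R\to\Gamma/N$ lifts to a continuous homomorphism $\R\to\Gamma$.
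\end{theorem}

\subsection{Proofs of Theorems~\ref{thm:ramsey} and~\ref{thm:char}}\label{subsec:proof}

\begin{lemma}\label{lem:group}
Let $W$ be a balanced tournamenton with $p(C_{2k+1}^k,W)=0$ for some $k$. Then there is a Cayley tournamenton $W_f$ with $p(F,W_f)=p(F,W)$ for all $F$.
\end{lemma}

\begin{lemma}\label{lem:dich}
Let $W_f$ be a Cayley tournamenton. Then $p(F_r,W_f)>0$ for all $r$, or $p(C_{2k+1}^k,W_f)>0$ for all $k$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:ramsey}]
Suppose that the theorem fails for $r$ and $k$. Then for each $m$ there is an $(m,1/m)$-balanced tournament $T_m$, on at least $m$ vertices, in which both densities are below $1/m$. Passing to a subsequence, we obtain a limit $W$ with $p(F_r,W)=p(C_{2k+1}^k,W)=0$.

For a rooted graph $F$, let $F'$ consist of two copies of $F$ glued at the root. The variance of $p_v(F,T_m)$ over $v$ equals $p(F',T_m)-p(F,T_m)^2$, and it tends to $0$. Hence $p_x(F,W)$ has variance $0$, and $W$ is balanced. Lemmas~\ref{lem:group} and~\ref{lem:dich} now give a contradiction.
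\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:char}]
The implications (iv)$\Rightarrow$(iii)$\Rightarrow$(ii) are immediate. Also (ii)$\Rightarrow$(i), because $F_r$ and $C_{2k+1}^k$ are vertex-transitive.

Assume (i), and let $h\coloneqq|H|\ge2$. By Theorem~\ref{thm:ramsey} there are $t\ge h$ and $\delta>0$ such that, for all small $\veps$, every large $(t,\veps)$-balanced tournament $T$ has $p(H,T)\ge\delta$. Put $n\coloneqq|T|$. Each vertex of $T$ lies in the image of
\[
\big(p(H,T)\pm\veps\big)hn^{h-1}+O(n^{h-2})
\]
embeddings of $H$, and each pair lies in the image of at most $h^2n^{h-2}$. Give every $h$-set a weight proportional to the number of embeddings of $H$ onto it, scaled so that the largest total weight at a vertex is $1$. If $\veps/\delta$ is small and $n$ is large, then Theorem~\ref{thm:kahn} applies and gives (iv).
\end{proof}

\subsection{From balanced limits to compact groups}\label{subsec:group}

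In this section we prove Lemma~\ref{lem:group}. We adapt two ideas of Lov\'asz and Szegedy on undirected graph limits. Bounded VC-dimension makes the space of neighborhoods compact~\cite{LS1}, and points with equal rooted densities lie in one orbit of a compact automorphism group~\cite{LS2}. For related results on subsets of finite groups, see~\cite{CPT}.

\begin{claim}\label{cl:vc}
For every $k$ there is $D$ such that any tournament whose out-neighborhoods shatter a set of size $D$ contains $C_{2k+1}^k$.
\end{claim}

\begin{claimproof}
Let $M\coloneqq2^k$. If $D$ is large, the shattered set contains a transitive subtournament made of $k+1$ consecutive blocks $B_0,\dots,B_k$, each of size $(M+1)2^M$. Label its vertices with subsets of $\{1,\dots,M\}$, using each label $M+1$ times in each block. By shattering, there are distinct vertices $v_1,\dots,v_M$ such that $v_a$ sends an edge to a labeled vertex exactly when $a$ belongs to its label.

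Choose a transitive subtournament $y_1,\dots,y_k$ among the $v_a$. Every label occurs more than $M$ times in $B_i$, so there is $x_i\in B_i\setminus\{v_1,\dots,v_M\}$ with $y_j\to x_i$ exactly when $j>i$. These vertices satisfy~\eqref{eq:car}.
\end{claimproof}

Now let $W$ be as in Lemma~\ref{lem:group}. Almost surely the $W$-random tournament has no $C_{2k+1}^k$, so its out-neighborhoods shatter no set of size $D$.

It follows that $W$ is $\{0,1\}$-valued a.e. Indeed, suppose that the set where $0<W<1$ had positive measure. By H\"older's inequality it would contain $K_{D,2^D}$ with positive density. Every orientation of $K_{D,2^D}$ would then appear with positive probability, including one that shatters the smaller side.

Let $\nu$ be the distribution of $W(z,\cdot)\in L^1(\Omega)$ for a random $z\in\Omega$. Let $X$ be the support of $\nu$, with the $L^1$ metric $d$.

\begin{claim}\label{cl:compact}
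The space $X$ is compact, and $W$ agrees a.e.\ with the pullback of a Borel function on $X^2$.
\end{claim}

\begin{claimproof}
Almost surely the functions $W(z_i,\cdot)$ are dense in $X$. By the law of large numbers, the distance between the $i$-th and $j$-th of them is the limiting frequency of those $l$ with $W(z_i,z_l)\ne W(z_j,z_l)$. Applying Theorem~\ref{thm:pack} to long initial segments of the sample, we see that $X$ is totally bounded. It is also complete, so it is compact.

Partition $X$ into finitely many Borel sets of diameter at most $\veps$, and pull this partition back to $\Omega$. Averaging $W$ over the cells in its first variable changes it by at most $\veps$ in $L^1$. Since $W(x,y)=1-W(y,x)$, the same holds for the second variable. Hence $W$ is an $L^1$-limit of pullbacks of step functions on $X^2$.
\end{claimproof}

From now on we regard $W$ as a tournamenton on $(X,\nu)$. Each $x\in X$ is then a function $w_x\in L^1(X,\nu)$, we have $d(x,y)=\|w_x-w_y\|_1$, and $W(x,\cdot)=w_x$ for a.e.\ $x$.

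Let $\Gamma$ be the group of isometries $g$ of $X$ that preserve $\nu$ and satisfy $w_{gx}\circ g=w_x$ for all $x\in X$. Both conditions are preserved by uniform limits, as one sees by approximating $L^1$ functions with continuous ones. So $\Gamma$ is a closed subgroup of the isometry group of $X$, and hence it is compact and metrizable.

\begin{claim}\label{cl:trans}
The group $\Gamma$ acts transitively on $X$.
\end{claim}

\begin{claimproof}
Since $W$ is balanced, there is a set of full measure of points $x$ for which the random rooted tournament on $x,z_1,z_2,\dots$ has one and the same distribution. Take two such points $x$ and $x'$. We can couple two sequences $(z_i)$ and $(z_i')$, each independent with law $\nu$, so that the tournaments on $x,z_1,z_2,\dots$ and on $x',z_1',z_2',\dots$ coincide.

Almost surely both sequences are dense, and all distances are given by limiting frequencies as in Claim~\ref{cl:compact}. So there is an isometry $g$ of $X$ with $gx=x'$ and $gz_i=z_i'$ for all $i$. Moreover, almost surely, for every $i$ and every continuous $\psi\colon X\to\R$,
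\[
\frac1m\sum_{j\le m}\psi(z_j)\longrightarrow\int\psi\,d\nu
\qquad\text{and}\qquad
\frac1m\sum_{j\le m}W(z_i,z_j)\psi(z_j)\longrightarrow\int w_{z_i}\psi\,d\nu,
\]
and likewise for $(z_i')$. (It suffices to check a countable dense set of functions $\psi$.) Compare these limits for $\psi$ along $(z_i')$ with those for $\psi\circ g$ along $(z_i)$. The first shows that $g$ preserves $\nu$. The second then shows that $w_{gz_i}\circ g=w_{z_i}$ for all $i$. By density, $g\in\Gamma$.

Thus one orbit of $\Gamma$ has full measure. Orbits are closed and $\nu$ has full support, so this orbit is $X$.
\end{claimproof}

\begin{proof}[Proof of Lemma~\ref{lem:group}]
Fix $x_0\in X$. Since $\Gamma$ is transitive and preserves $\nu$, the map $g\mapsto gx_0$ sends Haar measure to $\nu$. Put $f(h)\coloneqq w_{x_0}(hx_0)$, using a $\{0,1\}$-valued Borel representative of $w_{x_0}$. For a.e.\ pair $g,h$ we have
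\[
W(gx_0,hx_0)=w_{gx_0}(hx_0)=w_{x_0}(g^{-1}hx_0)=f(g^{-1}h).
\]
So $W_f$ is a Cayley tournamenton with the same densities as $W$.
\end{proof}

\subsection{Tournaments on compact groups}\label{subsec:dich}

It remains to prove Lemma~\ref{lem:dich}. We begin with a statement about the real line, which will supply the third condition in~\eqref{eq:car}. Its proof starts as in Riesz's rising sun lemma.

\begin{lemma}\label{lem:line}
Let $\phi\colon\R\to\{0,1\}$ be measurable. Suppose that $\phi=1$ a.e.\ on an interval $J$, and $\phi=0$ a.e.\ on an interval $J'$ to the right of $J$, where both have positive length. Then, for every $k$, there is a set of positive measure of tuples
\[
\alpha_0<\dots<\alpha_k<\alpha_0+1,\qquad\beta_1<\dots<\beta_k<\beta_1+1
\]
for which $\phi(\beta_j-\alpha_i)=1$ if and only if $j\le i$.
\end{lemma}

\begin{proof}
We may take $J$ and $J'$ compact. Let $\eta\coloneqq1/(4k(k+1))$ and $Z\coloneqq\phi^{-1}(0)$. A primitive of $\phi-(1-\eta)$ is strictly increasing on $J$ and strictly decreasing on $J'$. Its maximum on the convex hull of $J\cup J'$ is therefore attained at an interior point $\tau$. Hence, for all small $\ell>0$,
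\begin{equation}\label{eq:sun}
|Z\cap(\tau-\ell,\tau)|\le\eta\ell\qquad\text{and}\qquad|Z\cap(\tau,\tau+\ell)|\ge\eta\ell.
\end{equation}

By the second inequality, $Z$ has density points to the right of $\tau$ and arbitrarily close to it. We can thus choose positive numbers $\delta_k,\delta_{k-1},\dots,\delta_0$, in this order, so that
\begin{itemize}
\item $4\delta_k<1$, and~\eqref{eq:sun} holds for all $\ell\le4\delta_k$;
\item each $\beta_j\coloneqq\tau+\delta_j$ is a density point of $Z$;
\item for $i<j$ we have $4\delta_i<\delta_j$, and $Z$ fills at least a $1-\eta$ proportion of $(\beta_j-4\delta_i,\beta_j)$.
\end{itemize}

Choose each $\alpha_i$ uniformly at random from $(2\delta_i,4\delta_i)$. The $\alpha_i$ are increasing, and $\beta_j-\alpha_i$ is uniform in an interval of length $2\delta_i$. If $j\le i$, this interval lies in $(\tau-4\delta_i,\tau)$, so $\phi(\beta_j-\alpha_i)=1$ with probability at least $1-2\eta$. If $j>i$, it lies in $(\beta_j-4\delta_i,\beta_j)$, so $\phi(\beta_j-\alpha_i)=0$ with probability at least $1-2\eta$.

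All $k(k+1)$ conditions therefore hold with probability at least $1/2$. Translation is continuous in $L^1_{\mathrm{loc}}(\R)$, so this probability stays positive when the $\beta_j$ vary in small intervals.
\end{proof}

Now fix a Cayley tournamenton $W_f$ on $\Gamma$. Choose a bi-invariant metric on $\Gamma$, and let $B(\delta)$ be the open ball of radius $\delta$ about $1$. These balls are invariant under conjugation.

\begin{claim}\label{cl:fr}
If the cyclic triangles in every neighborhood of $1$ have positive measure, then $p(F_r,W_f)>0$ for all $r$.
\end{claim}

\begin{claimproof}
We show by induction that the copies of $F_r$ in every ball $B(\delta)$ have positive measure. The case $r=1$ is the hypothesis. Let $\theta>0$ be the measure of the set of triples in $B(\delta/2)$ with $a_1\to a_2\to a_3\to a_1$. Choose $\delta'<\delta/2$ so that the integral in~\eqref{eq:cont} is at most $\theta/(6\cdot9^r)$ for all $u,w\in B(\delta')$.

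Take any three copies $U_1,U_2,U_3$ of $F_r$ in $B(\delta')$. Each translate $a_iU_i$ is again a copy of $F_r$. Consider the $3\cdot9^r$ pairs $(a_iu,a_{i+1}w)$ with $u\in U_i$ and $w\in U_{i+1}$, indices modulo $3$. Outside a set of triples of measure at most $\theta/2$, each such pair is oriented in the same way as $(a_i,a_{i+1})$. So $a_1U_1\cup a_2U_2\cup a_3U_3$ is a copy of $F_{r+1}$ in $B(\delta)$ for a set of triples of measure at least $\theta/2$.

By induction and Fubini's theorem, some fixed triple works for a set of $(U_1,U_2,U_3)$ of positive measure. Translation preserves measure, which completes the step.
\end{claimproof}

We may therefore assume that a.e.\ triple in some ball $O\coloneqq B(3\delta)$ is transitive. Define
\[
I(x)\coloneqq\{z\in O:z\to x\}\qquad\text{and}\qquad\rho(x)\coloneqq\mu(I(x)).
\]
The function $\rho$ is continuous by~\eqref{eq:cont}. Let $P$ be the union of all open sets on which $f=1$ a.e. Then $P$ is open, $f=1$ a.e.\ on $P$, and $f=0$ a.e.\ on $P^{-1}$. The next claim turns the a.e.\ order on $O$ into an order defined at every point.

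\begin{claim}\label{cl:order}
For all $x,y\in O$, we have $x^{-1}y\in P$ if and only if $\rho(x)<\rho(y)$. Moreover, $P$ contains points arbitrarily close to $1$.
\end{claim}

\begin{claimproof}
For a.e.\ pair $x\to y$ in $O$, transitivity gives $I(x)\subseteq I(y)$ up to a null set. Suppose that a level set $E\subseteq O$ of $\rho$ has positive measure. Then there is a set $I$ with $I(x)=I$, up to a null set, for a.e.\ $x\in E$. Almost every pair in $E\cap I$ is joined in both directions, and almost every pair in $E\setminus I$ in neither. This is impossible. So the level sets are null, and
\begin{equation}\label{eq:ae}
x\to y\iff\rho(x)<\rho(y)\qquad\text{for a.e.\ }x,y\in O.
\end{equation}

Suppose that $\rho(x)<\rho(y)$. This inequality persists on a product $U\times U'$ of open neighborhoods of $x$ and $y$. By~\eqref{eq:ae}, $f=1$ a.e.\ on the open set $U^{-1}U'$, so $x^{-1}y\in P$. Since $\rho$ is not constant on any nonempty open subset of $O$, this also proves the last assertion.

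Conversely, suppose that $x^{-1}y\in P$. By~\eqref{eq:ae} and continuity,
\begin{equation}\label{eq:weak}
\rho(x')\le\rho(y')\quad\text{for all $x'$ near $x$ and all $y'$ near $y$.}
\end{equation}
If $\rho(x)=\rho(y)$, then $x$ is a local maximum of $\rho$. Take $g\in P$ very close to $1$. Applying~\eqref{eq:weak} to the pair $x,xg$ shows that $\rho\ge\rho(x)$ near $xg$. Then $\rho$ is constant near $xg$, a contradiction.
\end{claimproof}

\begin{claim}\label{cl:flow}
There is a continuous homomorphism $c\colon\R\to\Gamma$ with $c(1)\in P$ and the following property. If $a\in\Gamma$ and $a^{-1}c(1)a\in P$, then $a^{-1}c(s)a\in P$ for all $s\in(0,1]$.
\end{claim}

\begin{claimproof}
By Theorem~\ref{thm:lie}, there is a closed normal subgroup $N\subseteq B(\delta)$ such that $\Gamma/N$ is a Lie group. If $x$ maximizes $\rho$ on $N$, then no $u\in N$ satisfies $\rho(x)<\rho(xu)$. So $N\cap P=\emptyset$ by Claim~\ref{cl:order}. The same claim now gives $\rho(xu)=\rho(x)$ whenever $u\in N$ and $x,xu\in O$.

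Take $g\in P\cap B(\delta)$ very close to $1$. The exponential map of $\Gamma/N$ is a local homeomorphism at $0$. Hence there is a one-parameter subgroup $\bar c$ of $\Gamma/N$ with $\bar c(1)=gN$ and $\bar c([0,1])\subseteq B(\delta)N/N$. Lift it to $c\colon\R\to\Gamma$ by Theorem~\ref{thm:lie}. Then $c([0,1])\subseteq B(2\delta)$ and $\rho(c(1))=\rho(g)>\rho(1)$, so $c(1)\in P$.

Now let $a^{-1}c(1)a\in P$. The points $a^{-1}c(s)a$ with $s\in[0,1]$ lie in $O$. Put $\sigma(s)\coloneqq\rho(a^{-1}c(s)a)$. By Claim~\ref{cl:order}, the sign of $\sigma(s+h)-\sigma(s)$ depends only on $h$, for $0\le s\le s+h\le1$. Since $\sigma(1)>\sigma(0)$, the function $\sigma$ is strictly increasing along $0,\frac1m,\frac2m,\dots,1$ for every $m$. By continuity it is strictly increasing on $[0,1]$, and Claim~\ref{cl:order} finishes the proof.
\end{claimproof}

We can now find the carousel.

\begin{proof}[Proof of Lemma~\ref{lem:dich}]
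By Claim~\ref{cl:fr}, we may assume that $O$, $P$ and $c$ are as above. Fix $k$. As $\Gamma$ is compact, $c(m)$ is arbitrarily close to $1$ for arbitrarily large integers $m$. Since $c(-1)$ lies in the open set $P^{-1}$, there is $s^*>2$ with $c(s^*)\in P^{-1}$. Choose a compact neighborhood $K$ of $1$ and disjoint intervals $J$ and $J'$ around $1$ and $s^*$ such that, for all $a,b\in K$,
\[
a^{-1}c(s)b\in P\quad(s\in J)\qquad\text{and}\qquad a^{-1}c(s)b\in P^{-1}\quad(s\in J').
\]

By Fubini's theorem, for a.e.\ $(a,b)\in K^2$ the function $\phi(s)\coloneqq f(a^{-1}c(s)b)$ satisfies the hypothesis of Lemma~\ref{lem:line}. Applying that lemma and then Fubini's theorem again, we can fix numbers $\alpha_i$ and $\beta_j$, ordered as in the lemma, such that
\begin{equation}\label{eq:cross}
f\big(a^{-1}c(\beta_j-\alpha_i)b\big)=1\iff j\le i
\end{equation}
holds for all $i,j$ on a set of pairs $(a,b)\in K^2$ of measure $\theta>0$.

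For $a,b\in K$ and $u_0,\dots,u_k,w_1,\dots,w_k$ in a small ball $B(\delta')$, set
\[
x_i\coloneqq c(\alpha_i)\,a\,u_i\qquad\text{and}\qquad y_j\coloneqq c(\beta_j)\,b\,w_j.
\]
We check the conditions in~\eqref{eq:car}.

For $i<i'$, Claim~\ref{cl:flow} shows that the elements $a^{-1}c(\alpha_{i'}-\alpha_i)a$ with $a\in K$ form a compact subset of the open set $P$. So, if $\delta'$ is small, then always
\[
x_i^{-1}x_{i'}=u_i^{-1}a^{-1}c(\alpha_{i'}-\alpha_i)a\,u_{i'}\in P.
\]
Similarly $y_j^{-1}y_{j'}\in P$ for $j<j'$. Hence the first two conditions hold for a.e.\ choice of the $u_i$ and $w_j$.

For the third condition, note that $x_i^{-1}y_j=u_i^{-1}\big(a^{-1}c(\beta_j-\alpha_i)b\big)w_j$. Let $\delta'$ be small and fix the $u_i$ and $w_j$. By~\eqref{eq:cont}, the pairs $(a,b)$ for which $f(x_i^{-1}y_j)\ne f(a^{-1}c(\beta_j-\alpha_i)b)$ for some $i,j$ have measure at most $\theta/2$. By~\eqref{eq:cross}, the third condition therefore holds for a set of pairs $(a,b)$ of measure at least $\theta/2$.

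By Fubini's theorem, there is a fixed pair $(a,b)$ for which~\eqref{eq:car} holds on a set of tuples $(u_i,w_j)$ of positive measure. For this pair, the map $(u_i,w_j)\mapsto(x_i,y_j)$ is a translation of $\Gamma^{2k+1}$. We conclude that $p(C_{2k+1}^k,W_f)>0$.
\end{proof}

\section{Concluding remarks}\label{sec:end}

\subsection{Tur\'anability}
Theorem~\ref{thm:char} shows that hosts witnessing a failure of Conjecture~\ref{conj} cannot be balanced to high order. Our proof uses compactness and gives no explicit value of $t$.

\begin{question}
How must $t$ grow with $r$ and $k$ in Theorem~\ref{thm:ramsey}? Can it be an absolute constant?
\end{question}

\subsection{Tileability}
By Theorem~\ref{thm:gap}, a characterization of tileable graphs has to account for space barriers as well as divisibility barriers. The graph $S_1=C_3$ is tileable~\cite{LM}, while $S_m$ is not for any $m\ge3$. One case is left.

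\begin{question}
Is the graph $S=S_2$ tileable?
\end{question}

\subsection{Semi-degree thresholds}
Claims~\ref{cl:turan} and~\ref{cl:depth} show that $\frac12-\kappa^0(S_m)$ lies between $\frac1{10}4^{-m}$ and $\frac12 3^{1-m}$. So thresholds of Tur\'anable graphs of bounded degree can approach $1/2$ exponentially fast. We do not know whether the value $1/2$ is attained, or whether Proposition~\ref{prop:kappa} is sharp.

\begin{question}
Is there a Tur\'anable oriented graph $H$ with $\kappa^0(H)=1/2$?
\end{question}

\begin{question}
Is $\kappa^0(C_6^2)=5/11$?
\end{question}

\end{document}
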